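\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Oi}{O(\lambda^{-\infty})}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Non-uniqueness for the relativistic\\ Vlasov-Maxwell-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cauchy problem for the three-dimensional Vlasov-Maxwell-Fokker-Planck system with Lorentz invariant diffusion is shown to be ill-posed in the energy space. Arbitrarily close to any bounded datum of finite energy there is a datum, with a smooth distribution function and a continuous field, from which a continuum of solutions emanates. These solutions have bounded distribution function and bounded electromagnetic field. They conserve mass and satisfy the entropy identity. The external potential is any smooth function, possibly zero, and no source term is added. In the same class of solutions, uniqueness holds if the initial distribution decays like $|p|^{-k}$ with $k>7/2$. The first part of the paper derives from the full system the interaction law of colliding ultra-relativistic beams. The second part uses this law to build an infinite chain of amplifiers, which transmits a number that is not contained in the initial datum.
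\end{abstract}

\section{Introduction}

Kinetic Fokker-Planck equations model particles that receive many small random impulses from a thermal bath. A version compatible with special relativity was proposed in~\cite{DH}. Its mathematical study was started by Alc\'antara F\'elix and Calogero~\cite{AC}, who also coupled it to electrodynamics. With all physical constants equal to one, their Vlasov-Maxwell-Fokker-Planck (VMFP) system is
\begin{subequations}\label{VMFP}
\begin{align}
&\mathcal{L}f:=\partial_tf+\hat p\cdot\nabla_xf+F\cdot\nabla_pf-\nabla_p\cdot(D\nabla_pf+pf)=0,\\
&\partial_tE=\nabla\times B-j,\quad\partial_tB=-\nabla\times E,\quad\nabla\cdot E=\rho,\quad\nabla\cdot B=0.
\end{align}
\end{subequations}
Here $x,p\in\R^3$, $p^0=\sqrt{1+|p|^2}$, $\hat p=p/p^0$,
\[
D=\frac{I+p\otimes p}{p^0},\qquad F=E+\hat p\times B-\nabla V,\qquad(\rho,j)=\int_{\R^3}(1,\hat p)f\dd p,
\]
and $V=V(x)$ is an external potential, which we assume smooth. We write $W=(E,B)$. For a confining potential it is proved in~\cite{AC} that the entropy functional
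\[
\mathcal{K}=\int_{\R^6}f\,(p^0+V+\log f)\dd p\dd x+\frac12\int_{\R^3}|W|^2\dd x
\]
has a unique minimizer of each mass, which is a steady state. For time-dependent solutions the identity
\begin{equation}\label{entropy}
\mathcal{K}(t)+\int_0^t\!\!\int_{\R^6}\frac{(\nabla_pf+\hat pf)\cdot D(\nabla_pf+\hat pf)}{f}\dd p\dd x\dd s=\mathcal{K}(0)
\end{equation}
is obtained there formally, and the Cauchy problem is left open. This identity and the maximum principle single out a natural phase space: bounded distributions of finite energy, with fields in $L^2$. The question addressed here is whether~\eqref{VMFP} defines a deterministic evolution on that space.

For the collisionless Vlasov-Maxwell system, weak solutions in this space were constructed by DiPerna and Lions~\cite{DL}, see also~\cite{Rein}. Their method does not give uniqueness. Uniqueness is known for more regular solutions~\cite{GS,CI}, and global existence of smooth solutions with compactly supported $f$ is the subject of the recent preprint~\cite{OA}. With collisions, global well-posedness is known for~\eqref{VMFP} in one and one-half dimensions~\cite{PM}, for the non-relativistic model near equilibrium~\cite{YY}, and for the Vlasov-Poisson-Fokker-Planck system under moment conditions~\cite{Bou}. In the opposite direction, non-uniqueness has recently been obtained for the forced one-dimensional Vlasov-Poisson equation~\cite{Iac}, the three-dimensional Vlasov-Poisson system~\cite{VP3} and the Vlasov-Navier-Stokes system~\cite{Li}. These three models have no diffusion in momentum.

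There are good reasons to expect that diffusion rules out such behavior. It is known to restore uniqueness for linear equations with rough drift~\cite{LBL}. For the non-linear system~\eqref{VMFP}, we show in Section~\ref{basic} that solutions with $f$ and $W$ bounded satisfy~\eqref{entropy}, and that they are unique if the initial distribution has a modest decay in $p$. No regularity of the datum is needed for this.

The main result of the paper, Theorem~\ref{main}, is that uniqueness nevertheless fails on a {\it dense} subset of the energy space. Every bounded datum of finite energy can be approximated by data, with $f^\ini\in C^\infty$ and $W^\ini$ continuous, each of which launches a {\it continuum} of solutions with $f$ and $W$ bounded. This applies in particular to the vacuum and, say for $V=|x|^2$, to the minimizers found in~\cite{AC}. All these solutions are renormalized and satisfy~\eqref{entropy} with equality, so neither property selects one of them.

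The proof rests on time dilation: a very fast particle hardly feels the noise. The datum contains infinitely many thin beams moving along the $x_3$-axis in both directions. They are grouped in stages, and stage $n$ acts at times of order $2^{-n}$. Each stage has one left-moving beam, the {\it amplifier}, and several right-moving beams, a {\it messenger} and $24n$ {\it lenses}. A displacement of the amplifier of stage $n+1$ deflects the messenger of stage $n$, which gives a tiny impulse to the amplifier of stage $n$. The lenses magnify this impulse exponentially while keeping the amplifier confined. We adjust the charges so that each stage has gain one. The chain then transmits any number $a\in[0,1]$ fed into it, and since it has no earliest stage, $a$ is not determined by the datum.

Several ingredients have a history. The field estimates use the representation of Glassey and Strauss~\cite{GS}. The approximation of colliding beams by planar electrostatics is classical in accelerator physics~\cite{YC}; see~\cite{LMR} for paraxial models, and~\cite{PW} for a relative of the identity we use to justify it. Our lenses use alternating gradient focusing~\cite{CLS}, and the sequence of pick-up, amplification and kick resembles schemes for beam cooling~\cite{LD}. Non-uniqueness caused by instabilities that come from infinitely small scales is familiar from the Navier-Stokes equations~\cite{ABC,CP}.

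Solutions made of infinitely many beams are constructed in Section~\ref{beams}, with estimates independent of the momenta of the beams. Their interaction law is derived in Section~\ref{derivation}. The chain is built and analyzed in Section~\ref{chain}. An approximation lemma for the data is deferred to Appendix~\ref{app}.

\section{Basic properties of bounded solutions}\label{basic}

By a {\it bounded solution} on $[0,T]$ we mean a distributional solution of~\eqref{VMFP} such that $f\ge0$ is weakly continuous in time, vanishes for $x$ outside a bounded set, and
\[
f\in L^\infty,\quad p^0f\in L^\infty_tL^1_{x,p},\quad D^{1/2}\nabla_pf\in L^2,\quad W\in L^\infty\cap C([0,T],L^2).
\]
We use the norm of the gradient in the hyperbolic metric of the mass shell,
\[
|\nabla g|_h^2=p^0\,\nabla_pg\cdot D\nabla_pg=|\nabla_pg|^2+(p\cdot\nabla_pg)^2 .
\]
For a linear function $\ell=\ell_0p^0+\vec\ell\cdot p$ of the four-momentum, a direct computation gives
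\begin{equation}\label{linear}
|\nabla\ell|_h^2=\ell^2+|\vec\ell|^2-\ell_0^2,\qquad p^0\,\nabla_p\cdot(D\nabla_p\ell)=3\ell.
\end{equation}

\subsection{Mass conservation and entropy identity}
\begin{proposition}\label{identities}
Bounded solutions conserve mass and satisfy~\eqref{entropy} for all $t\in[0,T]$.
\end{proposition}
\begin{proof}
The function $(\partial_t+\hat p\cdot\nabla_x)f$ belongs to $L^2_{t,x}H^{-1}_{p,\mathrm{loc}}$, and $f\in L^2_{t,x}H^1_p$. Convolution in $x$ commutes with free transport. We can therefore mollify in $x$, apply the chain rule and pass to the limit. For smooth $\eta$ with $\eta(0)=0$ this gives the renormalized equation
\begin{equation}\label{renorm}
\mathcal{L}\eta(f)=3\big(f\eta'(f)-\eta(f)\big)-\eta''(f)\,\nabla_pf\cdot D\nabla_pf,
\end{equation}
with trace $\eta(f(t))$ at every time. We test the equation with $1$ and $p^0+V$, and~\eqref{renorm} with $1$, using cutoffs $\chi(p/R)$ that are removed by means of $p^0f\in L^1$. The first test gives conservation of mass. In~\eqref{renorm} we take $\eta=f\log(f+\iota)$ and let $\iota\downarrow0$. Then $\eta''\uparrow1/f$, and $|f\log f|\le C(p^0f+e^{-p^0/2})$ is integrable. We obtain, in integrated form,
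\begin{align*}
\frac{d}{dt}\int(p^0+V)f&=\int E\cdot j-\int f\,\hat p\cdot D\hat p+3\int f,\\
\frac{d}{dt}\int f\log f&=3\int f-\int\frac{\nabla_pf\cdot D\nabla_pf}{f}.
\end{align*}
Since $E\in L^\infty$ and $j\in L^1$, mollifying the Maxwell equations gives $\frac{d}{dt}\frac12\int|W|^2=-\int E\cdot j$. Finally $D\hat p=p$ and $2\int p\cdot\nabla_pf=-6\int f$. The sum of these identities is~\eqref{entropy}.
\end{proof}

\subsection{Uniqueness for decaying data}
\begin{proposition}\label{unique}
If $f^\ini\le C(p^0)^{-k}$ with $k>7/2$, there is at most one bounded solution with datum $(f^\ini,W^\ini)$.
\end{proposition}
\begin{proof}
By~\eqref{linear}, $\bar f=Ce^{C't}(p^0)^{-k}$ satisfies $\mathcal{L}\bar f\ge0$ for $x$ in a bounded set, if $C'$ is large. By the chain rule used above, $(f-\bar f)_+$ is an integrable subsolution with zero datum. Hence $f\le\bar f$. Given two solutions, fix $3/2<s<k-2$ and multiply the equation for $g=f_1-f_2$ by $(p^0)^{2s}g$. Since $D^{-1}\le p^0I$, the dissipation absorbs the derivative in $\nabla_p\cdot((F_1-F_2)f_2)$, and
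\[
\frac{d}{dt}\|(p^0)^sg\|_2^2\le C\|(p^0)^sg\|_2^2+C\|W_1-W_2\|_2^2\int(p^0)^{2s+1-2k}\dd p.
\]
The last integral is finite. Moreover $\|W_1-W_2\|_2\le\int_0^t\|j_1-j_2\|_2\le C\int_0^t\|(p^0)^sg\|_2$. Gr\"onwall's lemma concludes the proof.
\end{proof}

\section{The Cauchy problem for a family of beams}\label{beams}

We write $x=(x_\perp,x_3)$, $\langle z\rangle=\sqrt{1+|z|^2}$, and $\ee_i$ for the coordinate vectors. Fix a large constant $C_0$. A {\it beam} is a function $0\le f^\ini\in C_c^\infty(\R^6)$ together with a direction $\sigma=\pm1$, a center $\zeta\in\R$, a momentum $P\ge1$, a radius and a length $R,L\in[1/P,1]$, and a height $\varepsilon\ge\|f^\ini\|_\infty$. We require that $|x|\le C_0$ and $w|_{t=0}\le C_0$ on the support of $f^\ini$, where
\[
w=\Gamma+\Big\langle\frac{x_\perp}{R}\Big\rangle+\Big\langle\frac{x_3-\sigma t-\zeta}{L}\Big\rangle,\qquad\Gamma=\sqrt{1+P^2}\,p^0-\sigma Pp_3 .
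\]
Thus $\Gamma\ge1$ is the energy of a particle in the rest frame of the beam. We set
\[
\kappa=\varepsilon PR.
\]
A subscript $b$ refers to the beam $b$. The elementary inequality
\[
\Gamma\ge P(p^0-\sigma p_3)+\frac{p^0}{3P}\ge\frac{P(1+|p_\perp|^2)}{2p^0}+\frac{p^0}{3P}
\]
implies
\begin{equation}\label{Gamma}
\langle p_\perp\rangle\lesssim\Gamma,\quad\frac P\Gamma\lesssim p^0\lesssim P\Gamma,\quad|\hat p-\sigma\ee_3|+\frac{\langle p_\perp\rangle^2}{p^0}\lesssim\frac\Gamma P,\quad1-\sigma\hat p_3\lesssim\frac{\Gamma^2}{P^2}.
\end{equation}
In particular $\int\Gamma^{-4}\dd p\lesssim P$. The field of a distribution $g$ of uniformly moving charges is
\[
\mathcal{C}[g](x)=\int_{\R^6}\frac{p^0\,(z,\ \hat p\times z)}{4\pi(|z|^2+(p\cdot z)^2)^{3/2}}\,g(x-z,p)\dd z\dd p.
\]

\begin{proposition}\label{exist}
Consider a countable family of beams with $\sum\kappa_bP_bR_b<\infty$, and a solution $W^\vac\in C([0,1],H^2)$ of the vacuum Maxwell equations. Then there are $T\in(0,1]$ and a bounded solution on $[0,T]$ of the form
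\[
f=\sum f_b,\qquad W=W^\vac+\sum W_b .
\]
Here $\mathcal{L}f_b=0$, $f_b(0)=f_b^\ini$, and $W_b$ solves the Maxwell equations with the sources of $f_b$ and datum $\mathcal{C}[f_b^\ini]$. The support of $f_b$ spreads with speed at most one and, for every $k$,
\begin{equation}\label{bounds}
0\le f_b\le C_k\,\varepsilon_bw_b^{-k},\qquad|W_b|\le\frac{C\kappa_b}{\langle x_\perp/R_b\rangle},\qquad\|W_b(t)\|_2\le C\kappa_bP_bR_b.
\end{equation}
The constants depend only on $C_0$ and $k$. The time $T$ depends only on $C_0$, $V$ and upper bounds for $\sum\kappa_b$ and $\|W^\vac\|_\infty$.
\end{proposition}

\begin{proof}
We divide the proof in three steps. In the first two we consider one beam, moving in a given smooth force with $\nabla_p\cdot F=0$ and $|F|\le A$, for $t\le T=1/(1+A)$.

{\it Step 1: The distribution function.} By~\eqref{Gamma} and $PR,PL\ge1$ we have $|(\partial_t+\hat p\cdot\nabla_x)w|\lesssim\Gamma$. By~\eqref{linear}, $|\nabla w|_h+|\nabla_p\cdot(D\nabla_pw)|\lesssim\Gamma$. Hence $|\mathcal{L}w^{-k}|\le C_k(1+A)w^{-k}$. The maximum principle gives the first bound in~\eqref{bounds}, with a constant independent of $A$. The same bound holds for $f^0=f^\ini(x-t\hat p,p)$.

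{\it Step 2: The field.} The field $\mathcal{C}[f^0(t)]$ solves the Maxwell equations with the sources of $f^0$. Thus $W-\mathcal{C}[f^0]$ has zero datum and the sources of $g=f-f^0$. By the Glassey-Strauss formula~\cite{GS}, it equals
\begin{equation}\label{GSformula}
\frac1{4\pi}\int_{|z|\le t}\int_{\R^3}(\mathsf k,\omega\times\mathsf k)\left[\frac{g}{p^0\ell_\omega|z|^2}+\frac{(\partial_t+\hat p\cdot\nabla_x)g}{|z|}\right](t-|z|,x-z,p)\dd p\dd z,
\end{equation}
where $\omega=z/|z|$, $\ell_\omega=p^0-\omega\cdot p$ and $\mathsf k=(p^0\omega-p)/\ell_\omega$. In the second term we use the equation and integrate by parts in $p$. This replaces $\mathsf k\,(\partial_t+\hat p\cdot\nabla_x)g$ by $f\,[(F-p)\cdot\nabla_p\mathsf k+\nabla_p\cdot(D\nabla_p\mathsf k)]$.

We have $|p^0\omega-p|^2=2p^0\ell_\omega-1$ and $|\nabla\ell_\omega|_h=\ell_\omega$. Hence~\eqref{linear} gives
\[
|\mathsf k|+|\nabla\mathsf k|_h+|\nabla_p\cdot(D\nabla_p\mathsf k)|\lesssim(p^0/\ell_\omega)^{1/2}.
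\]
The function $\log\ell_\omega$ is $1$-Lipschitz for the hyperbolic metric, and the distance from $p$ to $\sigma P\ee_3$ is $\operatorname{arccosh}\Gamma\le\log2\Gamma$. Therefore
\[
\ell_\omega(p)\ge\frac{\ell_\omega(\sigma P\ee_3)}{2\Gamma}\gtrsim\frac{P\vartheta^2}{\Gamma},\qquad\vartheta^2:=|\omega_\perp|^2+P^{-2}.
\]
The two kernels in~\eqref{GSformula} are thus bounded by constant multiples of
\[
\frac{\Gamma^2}{P^2\vartheta^3|z|^2}=\frac{\Gamma^2P^{-2}|z|}{(|z_\perp|^2+P^{-2}|z|^2)^{3/2}}\qquad\text{and}\qquad\frac{(1+A)\Gamma}{\vartheta|z|}\le\frac{(1+A)\Gamma}{|z_\perp|}.
\]
Their integrals over $|z_3|\le T$ are $\lesssim\Gamma^2/|z_\perp|$. On the support of $f^0$ we have $\Gamma\le C_0$, so the kernel of $\mathcal{C}$ is $\lesssim P|z|(|z_\perp|^2+P^2z_3^2)^{-3/2}$. Its integral in $z_3$ is again $\lesssim1/|z_\perp|$. By Step 1,
\[
|W(t,x)|\lesssim\int_{\R^2}\frac{\varepsilon P\,\langle y/R\rangle^{-3}}{|x_\perp-y|}\dd y\lesssim\frac{\kappa}{\langle x_\perp/R\rangle}.
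\]
For $|x|\ge2C_0$ we also have $|W(0,x)|\lesssim|x|^{-2}\int p^0f^\ini\lesssim\kappa PR\,|x|^{-2}$. Since $\|j\|_2\lesssim\kappa$, the last bound in~\eqref{bounds} follows.

{\it Step 3: Construction of the solution.} Cut off $\nabla V$ smoothly outside $|x|\le C_0+1$, where no particle arrives. Let $A=2\|W^\vac\|_\infty+2C\sum\kappa_b+\|\nabla V\|_\infty$, with $C$ from Step 2. Extend $W$ by zero to $t<0$ and replace it, in the force only, by its convolution with a smooth probability density supported in $\{\iota<t<2\iota,\ |x|<\iota\}$. The resulting system is solved successively on time intervals of length $\iota$. On each of them the force is known and smooth, and the linear equation is solved by the Feynman-Kac formula. By Steps 1 and 2 and induction, $|F|\le A$ and~\eqref{bounds} hold on $[0,T]$. The $L^2$ energy estimate bounds $D^{1/2}\nabla_pf_b$ and $D^{1/2}\nabla_pf$ in $L^2$, uniformly in $\iota$.

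We let $\iota\to0$ along a diagonal subsequence and use the averaging lemma of~\cite{DL,Rein}: if $(\partial_t+\hat p\cdot\nabla_x)g_i=\nabla_p\cdot h_i$ with $g_i,h_i$ bounded in $L^2_{\mathrm{loc}}$, then $\int g_i\chi(p)\dd p$ is precompact in $L^2_{\mathrm{loc}}$ for each $\chi\in C_c^\infty$. This allows us to pass to the limit in $Ff_b$. The other terms are linear, and the sums and momentum tails are controlled by~\eqref{bounds}.
\end{proof}

\section{Derivation of the beam-beam model}\label{derivation}

\subsection{Cascades of beams}
We call a datum $(f_0^\ini,W_0^\ini)$ {\it prepared} if it has the following properties. The function $0\le f_0^\ini\in C_c^\infty$ vanishes for $x$ near $0$. The field $W_0^\ini\in\bigcap_kH^k$ satisfies the constraints. Finally, the vacuum solution that it determines near $(t,x)=(0,0)$ obeys
\begin{equation}\label{prepared}
|E_\perp-\nabla_\perp V|+|B|\le C|x_\perp|+C_k(t+|x|)^k\quad\text{for every }k.
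\end{equation}
For $V=0$ the zero datum is prepared. In general, prepared data are dense by Lemma~\ref{density}. We fix one, the {\it background}, and regard $f_0^\ini$ as a beam with $P=R=L=1$, enlarging $C_0$ if necessary.

For integers $n$ we set
\[
\lambda_n=2^n,\qquad r_n=2^{-n^2},\qquad L_n=\lambda_n^{-5}.
\]
A missing stage index always means $n$. A {\it cascade} consists of the background and, for each $n\ge n_0$, a stage of at most $25n$ beams with
\begin{equation}\label{H}
\lambda^{-12}\le rP_b\le\lambda^4,\qquad R_b\le\lambda^{12}r,\qquad L_b=L,\qquad\kappa_bP_bR_b\le\lambda^{-1},
\end{equation}
on whose supports $1/\lambda\le-\sigma_bx_3\le|x|\le2/\lambda$.

Next we shield the origin from the Coulomb tails of these beams. Let $b$ belong to stage $n$. On the ball $|x|\le1/(2\lambda)$, both components of $\mathcal{C}[f_b^\ini]$ are divergence free. For these $x$ we have $|\hat p\cdot z|\gtrsim1/\lambda$ in the integral defining $\mathcal{C}$. Hence the $C^3$ norm of $\mathcal{C}[f_b^\ini]$ on the ball is $\lesssim\lambda^C\int f_b^\ini\lesssim\lambda^{C'}r$. By cutting off vector potentials we get a vacuum solution $W_b^\vac$ with
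\[
\|W_b^\vac(t)\|_{H^2}\lesssim\lambda^Cr,\qquad W_b^\vac(0)=-\mathcal{C}[f_b^\ini]\quad\text{on }|x|\le1/(4\lambda).
\]
For the background, let $W_0^\vac$ be the vacuum solution with datum $W_0^\ini-\mathcal{C}[f_0^\ini]$.

We apply Proposition~\ref{exist} with $W^\vac=W_0^\vac+\sum W_b^\vac$. For large $n_0$, the time $T$ depends only on $V$ and the background. By finite propagation speed, a beam of stage $n$ satisfies
\begin{equation}\label{shield}
f_b=0\quad\text{and}\quad W_b+W_b^\vac=0\qquad\text{for }|x|+t\le1/(4\lambda).
\end{equation}
Likewise $f_0=0$, and $W_0+W_0^\vac$ satisfies~\eqref{prepared}, in a fixed neighborhood of $(0,0)$.

From now on constants depend only on $V$ and the background, and $n_0$ is large. We write $\Oi$ for a quantity bounded by $C_k\lambda^{-k}$ for every $k$. For example $\lambda^Cr^c=\Oi$ whenever $c>0$.

\subsection{The interaction law}
We use the superposition principle~\cite[Thm.~2.5]{Tre}. It states that a narrowly continuous probability solution of a Fokker-Planck equation, whose coefficients are integrable with respect to that solution, is the family of time marginals of a solution of the associated martingale problem. By~\eqref{bounds} it applies to each $f_b$. We get a measure $\mu_b$ on continuous paths $\gamma=(x(t),p(t))$, with marginals $f_b(t)$, such that $\dot x=\hat p$ and
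\begin{equation}\label{SDE}
e^tp(t)=p(0)+\int_0^te^s(F+3\hat p)\dd s+\mathcal{M}(t).
\end{equation}
Here $\mathcal{M}$ is a martingale with quadratic variation $2\int_0^te^{2s}D\dd s$, and we used $\nabla_p\cdot D=3\hat p$. The total mass of $\mu_b$ is the charge $\int f_b^\ini$.

For a path $\gamma$ we write
\[
X=x_\perp,\qquad\pp=|p_3(0)|,\qquad X^0(t)=X(0)+t\,p_\perp(0)/\pp.
\]
For a second path $\gamma'=(y,q)$ we define $Y$, $\pp'$ and $Y^0$ in the same way. If the two paths belong to beams of opposite directions, their nominal crossing time is
\[
\tau=\tfrac12|x_3(0)-y_3(0)|.
\]
Fix $n\ge n_0$. Let $\mathfrak{B}$ be the set of beams of stages $\ge n-4$, and $\mu=\sum_{\mathfrak{B}}\mu_b$. On $\R^2$ define the Coulomb kernel and its truncation
\[
G(z)=\frac{z}{2\pi|z|^2},\qquad G_\delta(z)=\frac{z}{2\pi\max(|z|,\delta)^2},\qquad\delta=r^{5/4}.
\]

\begin{proposition}\label{law}
Let $b'$ range over the beams of $\mathfrak{B}$ whose direction is opposite to that of $\gamma$.
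\begin{itemize}
\item[(i)] For the paths $\gamma$ of stages $\ge n$ and for $t\le2/\lambda$,
\begin{equation}\label{BB}
X(t)=X^0(t)+\frac1\pp\sum_{b'}\int(t-\tau)_+e^\tau G_\delta\big(X(\tau)-Y(\tau)\big)\dd\mu_{b'}(\gamma')+\mathcal{E}(t),
\end{equation}
where the $\mu$-integral of $\sup_t|\mathcal{E}|$ over these paths is $r^2\Oi$.
\item[(ii)] For the paths $\gamma$ of $\mathfrak{B}$,
\begin{equation}\label{Ibound}
I_{b'}(\gamma):=\int_{\tau\le2/\lambda}\big|G_\delta(X(\tau)-Y(\tau))\big|\dd\mu_{b'}\le C\kappa_{b'}L_{b'}+\mathcal{E}_{b'}(\gamma),
\end{equation}
where $\mathcal{E}_{b'}\ge0$ and $\int\sum_{b'}\mathcal{E}_{b'}\dd\mu=r\Oi$.
\end{itemize}
\end{proposition}

\begin{proof}
Call a function of $(t,\gamma)$ {\it small} if the $\mu$-integral of its supremum in $t$ is $r\Oi$. Convolutions are taken in $x_\perp$. By~\eqref{bounds} and~\eqref{H}, for $b\in\mathfrak{B}$,
\begin{equation}\label{moments}
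\int w_b^kf_b\dd p\dd x\le\frac{C_k}{P_b},\qquad|G|*\!\int\Gamma_b^kf_b\dd p\le C_k\kappa_b\Big\langle\frac{x_3-\sigma_bt-\zeta_b}{L_b}\Big\rangle^{-2}.
\end{equation}
Moreover $\sum_{\mathfrak{B}}P_b^{-c}\le\sum_{\mathfrak{B}}R_b^c\lesssim\lambda^Cr^c$ for each $c>0$. So a term is small if its $\mu_b$-integral is $\lesssim P_b^{-1}R_b^{1/2}$ for every $b$. We divide the proof in four steps. Throughout, $\gamma$ belongs to a beam $b$ with parameters $\sigma,P,R$.

{\it Step 1: The noise.} By~\eqref{Gamma}, $D_{11}+D_{22}\lesssim\Gamma/P$ and $D_{33}\lesssim P\Gamma$. Doob's inequality and~\eqref{moments} give
\[
\int\sup_t|\mathcal{M}_\perp|\dd\mu_b\lesssim P^{-3/2},\qquad\int\sup_t|\mathcal{M}_3|^2\dd\mu_b\lesssim1.
\]
Since $F$ is bounded, \eqref{SDE} gives $|e^tp^0-\pp|\lesssim\Gamma+|\mathcal{M}_3|$. Therefore
\begin{equation}\label{velocity}
\int\Big|\dot X-\frac{e^tp_\perp}{\pp}\Big|\dd\mu_b=\int\frac{|\hat p_\perp|\,|\pp-e^tp^0|}{\pp}\dd\mu_b\lesssim P^{-5/2}.
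\end{equation}

{\it Step 2: The transverse force.} Let $W'=\sum_{\mathfrak{B}}W_b$, with sources $\rho',j'$, and let $\mathsf a=(E'+\sigma\ee_3\times B')_\perp$. The paths in (i) stay in $|x|+t\le6/\lambda$. There, by~\eqref{Gamma}, \eqref{prepared} and~\eqref{shield},
\[
|F_\perp+3\hat p_\perp-\mathsf a|\lesssim\Gamma/P+|x_\perp|+\Oi.
\]
The time integral of the right hand side is small. Identify $\R^2$ with $\mathbb{C}$. The Maxwell equations give the exact identity
\[
(\partial_1-i\partial_2)\,\mathsf a=\rho'-\sigma j_3'-(\partial_t+\sigma\partial_3)(\sigma E_3'+iB_3').
\]
Let $\chi\in C_c^\infty(\R^2)$ equal one on $|z|\le10$. Then $(\partial_1-i\partial_2)(\chi G)$ is the Dirac mass plus a function $g\in C_c^\infty$. Hence, on the support of $\rho'$,
\begin{equation}\label{normal}
\mathsf a=G*(\rho'-\sigma j_3')-(\partial_t+\sigma\partial_3)\Psi-g*\mathsf a,\qquad\Psi=(\chi G)*(\sigma E_3'+iB_3').
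\end{equation}
By~\eqref{bounds}, $\|W'\|_{L^4(\mathrm{d}x_\perp)}\lesssim\sum_{\mathfrak{B}}R_b^{1/2}=\Oi$, uniformly in $(t,x_3)$. Thus $|\Psi|+|g*\mathsf a|=\Oi$. We have $\partial_3E_3'=\rho'-\nabla_\perp\cdot E_\perp'$ and $\partial_3B_3'=-\nabla_\perp\cdot B_\perp'$. So the Calder\'on-Zygmund inequality and~\eqref{moments} give $\|\nabla_x\Psi\|_{L^4(\mathrm{d}x_\perp)}\lesssim1$. Along a path,
\[
(\partial_t+\sigma\partial_3)\Psi=\frac{d}{dt}\Psi(t,x(t))-(\hat p-\sigma\ee_3)\cdot\nabla_x\Psi,
\]
and H\"older's inequality in $x_\perp$ gives
\[
\int|\hat p-\sigma\ee_3|\,|\nabla_x\Psi|f_b\dd p\dd x\lesssim P^{-1}\varepsilon PR^{3/2}\le P^{-1}R^{1/2}.
\]
The chain rule is justified by mollifying $\Psi$, since $\rho_b$ is bounded. After an integration by parts in time, the last two terms of $\mathsf a$ in~\eqref{normal} therefore make a small contribution to~\eqref{SDE}.

In the remaining term, $\rho'-\sigma j_3'=\sum_{\mathfrak{B}}\int(1-\sigma\hat q_3)f_{\tilde b}\dd q$. The beams $\tilde b$ of direction $\sigma$ contribute $\lesssim\sum\kappa_{\tilde b}/P_{\tilde b}=\Oi$ to the force. For the opposite beams we replace $1-\sigma\hat q_3$ by $\sigma(\dot x_3-\hat q_3)$, at a cost $O(\Gamma/P)$. We then replace $G$ by $G_\delta$. By Young's inequality, the $\mu$-integral of this error is $\lesssim\|G-G_\delta\|_1\|\rho'\|_2^2\lesssim\delta$, because $\|\rho_b\|_2\lesssim\kappa_b$. We conclude that, up to a small term,
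\begin{equation}\label{impulse}
e^tp_\perp(t)=p_\perp(0)+\sum_{b'}\int_0^t\!\!\int e^sG_\delta(X(s)-y_\perp)\,\sigma(\dot x_3-\hat q_3)f_{b'}(s,y_\perp,x_3(s),q)\dd y_\perp\dd q\dd s.
\end{equation}

{\it Step 3: Crossings.} Let $\psi(s,y_\perp)$ be bounded and Lipschitz, with $\psi=0$ for $s\ge t$. Let $H(s)$ be the indicator of $\sigma(x_3(s)-y_3(s))>0$, so that $H(0)=0$. Then
\begin{equation}\label{flux}
\int_0^t\!\!\int\psi\,\sigma(\dot x_3-\hat q_3)f_{b'}(s,y_\perp,x_3(s),q)\dd y_\perp\dd q\dd s=-\iint_0^tH(s)\frac{d}{ds}\psi(s,Y(s))\dd s\dd\mu_{b'}.
\end{equation}
Indeed, if the step function is smoothed and $f_{b'}$ is mollified in $y_3$ accordingly, this is an integration by parts in $s$. Since $\rho_b$ is bounded, the smoothing can be removed for $\mu_b$-almost every $\gamma$.

Define the lag of a path by $\mathsf{l}(\gamma)=\int_0^T(1-\sigma\dot x_3)\dd s$. By~\eqref{Gamma} and~\eqref{moments}, $\int\mathsf{l}\dd\mu_b\lesssim P^{-3}$. The function $H$ equals the indicator of $s>\tau$ unless $|s-\tau|\le\mathsf{l}(\gamma)+\mathsf{l}(\gamma')$. Suppose that the Lipschitz constant of $\psi$ is $\lesssim\delta^{-2}$. Then the right hand side of~\eqref{flux} equals $\int\psi(\tau,Y(\tau))\dd\mu_{b'}$, with an error whose sum over $b'$ has $\mu$-integral
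\[
\lesssim\delta^{-2}\sum_{\mathfrak{B}}P_b^{-1}\sum_{\mathfrak{B}}P_b^{-3}\lesssim\lambda^Cr^{3/2}.
\]
This error is small. Now integrate~\eqref{impulse} in time and take $\psi=(t-s)_+e^sG_\delta(X(s)-y_\perp)$. Together with~\eqref{velocity} and $1/\pp\lesssim\lambda^{12}r$, this proves (i).

{\it Step 4: Proof of (ii).} Apply Step 3 to $\psi=\phi(s)|G_\delta(X(s)-y_\perp)|$, where $\phi=1$ for $s\le2/\lambda$ and $\phi$ decreases linearly to zero at $3/\lambda$. By~\eqref{moments}, the left hand side of~\eqref{flux} is $\lesssim\kappa_{b'}\int\langle u/L_{b'}\rangle^{-2}\dd s$, where $u=x_3(s)+\sigma s-\zeta_{b'}$. Since $2=\sigma\dot u+(1-\sigma\dot x_3)$, this is $\lesssim\kappa_{b'}(L_{b'}+\mathsf{l}(\gamma))$. The term with the lag is small.
\end{proof}

\section{Non-uniqueness of bounded solutions}\label{chain}

We write $A\lessapprox B$ if $A\le Cn^CB$, and $A\approx B$ if both $A\lessapprox B$ and $B\lessapprox A$. The parameters of stage $n$ are
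\begin{gather*}
K=24n,\qquad\Delta=\frac1{4K\lambda},\qquad t_j=\frac1\lambda+j\Delta,\qquad t^*=t_{2K}=\frac3{2\lambda},\\
d=n^{-20},\qquad\varrho=\frac r\lambda,\qquad P_A=\frac{\lambda^{-12}}r,\qquad m=\frac{P_Ar}\Delta\approx\lambda^{-11}.
\end{gather*}
For the amplifier, $r$ is the unit of transverse length, $\Delta$ the unit of time, and $m$ the unit of transverse momentum. Note that $r_{n+1}=r/(2\lambda^2)$ and $L/\Delta\approx\lambda^{-4}$.

\subsection{Construction of the initial datum}

{\it Lens profiles.} Choose a smooth $1$-periodic function $S$ with $|S|\le C$ and $-4\le S'\le C/d$, such that $S'=-4$ at distance $\ge d$ from $\Z+\frac12$. For $1\le j\le K$ define $\Phi_j$ on $\R^2$ by $\Phi_j(0)=0$ and
\[
\nabla\Phi_j(z)=\begin{cases}(S(z_1)-2z_1,\ 6z_2),&j\text{ odd},\\(2z_1,\ -2z_2),&j\text{ even}.\end{cases}
\]
These functions are subharmonic. In the {\it gaps}, where $\dist(z_1,\Z+\frac12)\ge d$, they are harmonic, and their Hessian is a constant matrix $H_j$ with
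\begin{equation}\label{Hj}
2I+H_j=\operatorname{diag}(-4,8)\quad(j\text{ odd}),\qquad2I+H_j=\operatorname{diag}(4,0)\quad(j\text{ even}).
\end{equation}
Let $\chi,\tilde\chi\ge0$ be smooth and radial. We take $\chi=1$ on $|z|\le2$, with support in $|z|\le3$, and $\tilde\chi=1$ on $2\le|z|\le3$, with support in $1\le|z|\le4$. Set
\[
\nu_j=(\partial_1^2+\partial_2^2)\big(\chi(z/n^3)\Phi_j\big)+C\tilde\chi(z/n^3).
\]
For $C$ large, $0\le\nu_j\lesssim1/d$. A radial charge produces no field in its cavity. Hence on the disc $|z|\le n^3$ we have $G*\nu_j=\nabla\Phi_j$, and there $\nu_j$ vanishes in the gaps.

\medskip
{\it Right-moving beams.} Fix smooth probability densities $\phi$, supported in $[0,1]$, and $\psi$, supported in $\{|p_\perp|\le1,\ 1\le p_3\le2\}$. The right-moving beams of stage $n$ are
\begin{equation}\label{right}
\nu(x_\perp)\,\frac1L\phi\Big(\frac{-x_3-\lambda^{-1}-2j\Delta}{L}\Big)\,\frac1P\psi\Big(p_\perp,\frac{p_3}P\Big),\qquad0\le j\le K,
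\end{equation}
with the following choices.
\begin{itemize}
\item The messenger $M_n$ has $j=0$, $P=\lambda^2/r$ and $R=2\varrho$. Its profile $\nu$ is a standard bump of total charge $m\varrho$, center $\varrho\ee_1$ and radius $n^{-2}\varrho$.
\item The lenses have $1\le j\le K$, $P=\lambda^4/r$, $R=4n^3r$ and $\nu=(m/r)\,\nu_j(x_\perp/r)$.
\end{itemize}
In both cases
\begin{equation}\label{kick}
\kappa_bL_b\lessapprox m .
\end{equation}
Hence $\kappa_bP_bR_b\lessapprox\lambda^{-2}$ and~\eqref{H} holds.

\medskip
{\it Charges of the amplifiers.} Define $u_0=0$, $u_1=1$, $u_{j+1}=4u_j+u_{j-1}$, so that $u_j$ is comparable to $(2+\sqrt5)^j$ for $j\ge1$. Put
\[
U=u_K+K(u_{K+1}-u_K),\qquad s=d/U .
\]
The lenses will magnify an impulse of size $s$ into a displacement of size $d$. The charge $Q_n$ of the amplifier $A_n$ is defined, for all $n$, by the relation
\begin{equation}\label{charge}
s=\frac{\bar\psi\,e^{t_{n+1}^*}\,d_{n+1}\,Q_{n+1}}{32\pi^2\lambda^4r},\qquad\bar\psi=\int\frac{\psi}{p_3}\dd p.
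\end{equation}
Since $2+\sqrt5>4$,
\begin{equation}\label{sizes}
Q_n\lessapprox\lambda^{-42}r,\qquad Q_{n+1}\approx\lambda^{-2}Q_n\approx\lambda^4rs,\qquad s\ge\lambda^{-C}.
\end{equation}

\medskip
{\it Reference trajectories.} The amplifier $A_n$ will be supported in the box
\begin{equation}\label{box}
|x_\perp-r\ee_1|\le\frac r{n^2},\quad|p_\perp|\le\frac m{n^3},\quad0\le x_3-\frac1\lambda\le L,\quad1\le-\frac{p_3}{P_A}\le1+\frac1\lambda.
\end{equation}
A particle starting there crosses the right-moving beams of stages $>n$ before $t_0$. It crosses the $j$-th beam~\eqref{right} during $[t_j,t_j+L]$, and then $M_{n-1}$ during $[t^*,t^*+L_{n-1}]$.

Let $c_{n+1}\in\R^2$, with $|c_{n+1}|\le(n+1)^4r_{n+1}$, be a vector to be fixed below. It will be the nominal center of $A_{n+1}$. For the right-moving particles of stages $\ge n$ we put $\bar Y=Y^0$, except that on $M_n$
\begin{equation}\label{Ybar}
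\bar Y(t)=Y^0(t)+\frac{e^{t_{n+1}^*}Q_{n+1}}{4\lambda\pp'}\,G\big(Y(0)-c_{n+1}\big).
\end{equation}
For initial points in~\eqref{box} we define $\bar X$ by
\begin{equation}\label{Xbar}
\bar X(t)=X^0(t)+\frac1\pp\sum_{b'}\int(t-\tau)_+e^\tau G\big(\bar X(\tau)-\bar Y(\tau)\big)f_{b'}^\ini\dd y\dd q,
\end{equation}
where $b'$ runs over the right-moving beams of stages $\ge n$. For fixed initial $(x_3,p_3)$, the condition $\tau=t$ means $y_3=x_3-2t$. So~\eqref{Xbar} is an ordinary differential equation in which $\ddot{\bar X}$ is a function of $(t,\bar X)$. Its flow preserves volume in $(\bar X,\dot{\bar X})$.

\begin{lemma}\label{reference}
The function $z=\bar X/r$ depends smoothly on the initial point and continuously on $c_{n+1}$. It satisfies
\[
|z-\ee_1|\lesssim n^{-2}\ \text{ for }t\le t_0+L,\qquad|z|+\Delta|\dot z|\lesssim n^2\ \text{ for }t\le t_{K+1},\qquad|z(t^*)|\le n^4.
\]
The initial points for which $\dist(z_1(t_j),\Z+\frac12)\le20d$ for some $1\le j\le K$ fill a fraction $O(1/n)$ of the box~\eqref{box}.
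\end{lemma}
\begin{proof}
The beams crossed up to time $t_0+L$ lie within $2\varrho$ of the axis and have total charge $\lessapprox mr/\lambda$. They change $\Delta\dot z$ by $\lessapprox1/\lambda$. Since $\Delta|\dot z(0)|\le n^{-3}$ and $t_0=4K\Delta$, the first bound follows.

We have $e^\tau P_A/\pp=1+O(1/\lambda)$, and the lens particles move transversally by at most $\lambda^{-4}r$. Therefore, as long as $|z|+\Delta|\dot z|\le n^3/2$, the points $z^j=z(t_j)$ satisfy
\[
z^{j+1}-2z^j+z^{j-1}=\nabla\Phi_j(z^j)+O(\lambda^{-1/2}).
\]
For odd $j$ this gives $z_1^{j+1}=-z_1^{j-1}+O(1)$. For even $j$ it gives $z_2^{j+1}=-z_2^{j-1}+O(1)$. Thus $z_1^j=O(n)$ for even $j$, and $z_2^j=O(n)$ for odd $j$. The two remaining recurrences then give $|z^j|\lesssim n^2$ for all $j\le K+1$. This proves the second bound. The third follows because the motion is free after the last lens.

The force is smooth along these trajectories. Indeed $G*\nu_j$ is smooth, the other beams stay away from $\bar X$, and their derivatives are summable because $\sum_ir_i\lambda_i^k<\infty$ for every $k$.

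For fixed $(x_3,p_3)$, the box has volume $\gtrsim n^{-10}$ in the variables $(z,\Delta\dot z)$. The set where $|z|+\Delta|\dot z|\lesssim n^2$ and $\dist(z_1,\Z+\frac12)\le20d$ has volume $\lesssim n^8d$. Since the flow preserves volume, the excluded initial points have total volume $\lesssim Kn^8d\lesssim n^{-11}$.
\end{proof}

{\it The amplifiers.} Let $\chi_d:\R\to[0,1]$ be smooth, equal to $0$ within $10d$ of $\Z+\frac12$ and to $1$ at distance $\ge20d$. Let $\chi_{\mathrm{box}}$ be a smooth cutoff supported in~\eqref{box} and equal to one on half of it. We set
\[
f_{A_n}^\ini=\mathrm{const}\cdot\chi_{\mathrm{box}}\prod_{j=1}^K\chi_d(z_1(t_j)),\qquad\int f_{A_n}^\ini=Q_n .
\]
The box has volume $\approx r^2m^2LP_A/\lambda\approx\lambda^{-40}r$. By Lemma~\ref{reference} and~\eqref{sizes}, $f_{A_n}^\ini\lessapprox\lambda^{-2}$. Thus $A_n$ is a beam with $\sigma=-1$, $P=P_A$ and $R=1/P_A$, and it satisfies~\eqref{H}. Finally we require
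\begin{equation}\label{center}
c_n=\frac1{Q_n}\int\bar X(t^*)\,f_{A_n}^\ini\dd x\dd p\qquad(n\ge n_0).
\end{equation}
The right hand side is a continuous function of $c_{n+1}$, with values in the disc of radius $n^4r$. Any finite number of the conditions~\eqref{center} can be met by descending induction. By compactness of the product of the discs, some sequence $(c_n)$ meets them all. We fix it. This defines a cascade, and hence a datum $(f^\ini,W^\ini)$.

\medskip
{\it Truncated data.} For $N>n_0$ and $a\in[0,1]$ we modify the cascade as follows. We keep all right-moving beams and delete $A_n$ for $n>N$. We replace $A_N$ by the image under $(x_3,p_3)\mapsto(-x_3,-p_3)$ of the beam~\eqref{right} with $n=N$, $j=0$, $P=\lambda_N^4/r_N$ and $R=N^5r_N$. Its profile $\nu$ is a standard bump of charge $Q_N$, radius $\varrho_N$ and center $c_N+a\,d_Nr_N\ee_1$. We still call this beam $A_N$, and on it we set $\bar X\equiv c_N$. It satisfies~\eqref{H}. Let $(f^{N,a},W^{N,a})$ be a solution given by Proposition~\ref{exist} for this cascade.

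\subsection{Transmission along the cascade}

We now study $f^{N,a}$. All estimates are uniform in $N$ and $a$.

For $n_0\le n\le N$, call a set of paths {\it negligible} if its measure is $r\Oi$. By Proposition~\ref{law} and Chebyshev's inequality, there is a negligible set $\mathcal{S}$ of paths of stages $\ge n$ outside which
\[
\sup_t|\mathcal{E}|=r\Oi,\qquad\sum_{b'}\mathcal{E}_{b'}=\Oi.
\]
By~\eqref{Ibound}, the integral of $I_{A_n}$ over the right-moving paths in $\mathcal{S}$ is $r\Oi$. By Fubini's theorem and Chebyshev's inequality, these paths contribute $r\Oi$ to~\eqref{BB} for all $\gamma$ in $A_n$ outside a negligible set. Let $\mathcal{S}_n$ be the union of this set with the paths of $A_n$ that lie in $\mathcal{S}$. The sets $\mathcal{S}_n$ are fixed before the induction below, so their bounds do not deteriorate from one stage to the next.

Our aim is the estimate
\begin{equation}\label{output}
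\big|X(t)-\bar X(t^*)-a\,d\,r\,\ee_1\big|\le\theta_n\,d\,r\qquad\text{for }t^*\le t\le t^*+L_{n-1},
\end{equation}
for all paths of $A_n$ outside $\mathcal{S}_n$, with $\theta_n$ small. We first describe the beams that $A_n$ encounters. Put $J=\operatorname{diag}(1,-1)$, so that $-\nabla G(\varrho\ee_1)=J/(2\pi\varrho^2)$.

\begin{lemma}\label{messenger}
Let $n<N$ and assume~\eqref{output} at stage $n+1$, with $\theta_{n+1}\le1$. Let $\gamma'\notin\mathcal{S}$ be a right-moving path of stage $\ge n$. At its crossing times with $A_n$ we have $|Y-\bar Y|\lesssim\lambda^{-8}r$ and
\begin{equation}\label{Y2}
Y(t)-\bar Y(t)=Y^1+Y^2(t),\qquad\int\sup_t|Y^2|\dd\mu(\gamma')\lessapprox\frac{mr^2s}\lambda .
\end{equation}
Here $Y^1=0$ unless $\gamma'$ belongs to $M_n$, in which case
\begin{equation}\label{Y1}
Y^1=\frac{e^{t_{n+1}^*}Q_{n+1}\,d_{n+1}r_{n+1}}{8\pi\lambda\,\pp'\varrho^2}\,J\alpha(\gamma'),\qquad|\alpha-a\ee_1|\le\theta_{n+1}+Cn^{-2}.
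\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma'$ belong to the beam $b$. It crosses $A_n$ during an interval of length at most $L$, and it crosses the $A_i$ with $i<n$ only later. On this interval, \eqref{BB} gives
\begin{equation}\label{dev}
|Y-Y^0|\lesssim\frac1{P_b}\Big(L\,I_{A_n}+\frac1\lambda\sum_{i>n}I_{A_i}\Big)+|\mathcal{E}|,
\end{equation}
and the same bound holds at earlier times. By~\eqref{Ibound}, \eqref{H} and $P_b\ge\lambda^2/r$, this is $\lesssim\lambda^{-8}r$. So is $|\bar Y-Y^0|$, which proves the pointwise claim.

For sharper bounds we exchange the roles of the two beams. By Fubini's theorem, $\int I_{A_i}\dd\mu_b=\int I_b\dd\mu_{A_i}$. By~\eqref{Ibound},
\begin{equation}\label{reciprocity}
\int I_{A_i}\dd\mu_b\le C\kappa_bL_bQ_i,
\end{equation}
up to errors whose sum over $b$ and $i$ is $r\Oi$. By~\eqref{sizes}, the bound required in~\eqref{Y2} is
\[
mr^2s/\lambda\approx\lambda^{-5}mrQ_{n+1}.
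\]
All beams $b\ne M_n$ under consideration have $P_b\ge\lambda^4/r$, and $\sum_{b\neq M_n}\kappa_bL_b/P_b\lessapprox\lambda^{-4}mr$. Also $LQ_n+\lambda^{-1}\sum_{i>n}Q_i\lessapprox\lambda^{-1}Q_{n+1}$. Thus~\eqref{dev} and~\eqref{reciprocity} prove~\eqref{Y2} for these beams.

Now let $b=M_n$. In the same way, the beams $A_n$ and $A_i$ with $i\ge n+2$ contribute
\[
\lessapprox\lambda^{-2}mr\,(LQ_n+\lambda^{-1}Q_{n+2})\approx\lambda^{-5}mrQ_{n+1}
\]
to the integral in~\eqref{Y2}. By~\eqref{Ibound}, the paths in $\mathcal{S}_{n+1}$ contribute $r^2\Oi$.

It remains to consider the other paths of $A_{n+1}$. Denote their transverse positions by $Z$ and their reference trajectories by $\bar Z$. Here $\tau\in[t_{n+1}^*,t_{n+1}^*+L]$ and $t\in[t_0,t_0+L]$. By~\eqref{output} and Lemma~\ref{reference},
\[
(t-\tau)e^\tau=\frac{e^{t_{n+1}^*}}{4\lambda}\big(1+O(\lambda^{-4})\big),\quad|Y(\tau)-Y(0)|\lesssim\frac{\varrho}{\lambda^2},\quad|Z(\tau)|+|c_{n+1}|\lessapprox\frac\varrho\lambda .
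\]
Taylor's formula gives, with an error $\lessapprox\lambda^{-2}/\varrho$,
\[
G_\delta(Y(\tau)-Z(\tau))=G(Y(0)-c_{n+1})-\nabla G(Y(0))\,\big(Z(\tau)-c_{n+1}\big).
\]
These errors contribute $\lessapprox m\varrho\cdot\lambda^{-2}r\cdot\lambda^{-1}Q_{n+1}\cdot\lambda^{-2}/\varrho$ to the integral in~\eqref{Y2}, as allowed.

Up to negligible terms, the first term of the expansion reproduces the shift in~\eqref{Ybar}. In the second, write $Z-c_{n+1}$ as the sum of $\bar Z(t_{n+1}^*)-c_{n+1}$ and $Z-\bar Z(t_{n+1}^*)$. The first summand has mean zero over $A_{n+1}$ by~\eqref{center}. The second is given by~\eqref{output}. Since $-\nabla G(Y(0))=(J+O(n^{-2}))/(2\pi\varrho^2)$, we obtain~\eqref{Y1}.
\end{proof}

\begin{proposition}\label{transmission}
The estimate~\eqref{output} holds for $n_0\le n\le N$ with $\theta_n\le C/n$.
\end{proposition}

\begin{proof}
For $n=N$, \eqref{BB}, \eqref{Ibound} and~\eqref{kick} give $|X(t)-X(0)|\lesssim\lambda^{-4}r$. So~\eqref{output} holds with $\theta_N=N^{-2}$. It suffices to show that, if $\theta_{n+1}\le1$, we may take $\theta_n=\theta_{n+1}+Cn^{-2}$. Fix a path of $A_n$ outside $\mathcal{S}_n$ and set, for $-4K\le t\le2K$,
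\[
\xi(t)=\frac{(X-\bar X)(t_0+t\Delta)}{r},\qquad\xi^*(t)=\sup_{t'\le t}|\xi(t')|.
\]
We divide the argument in three steps.

{\it Step 1: The equation for $\xi$.} We claim that, as long as $\xi^*(\min(t,K+1))\le d$,
\begin{equation}\label{xi}
\xi(t)=t_+\beta+\sum_{j=1}^K(t-j)_+H_j\xi(j)+\mathsf{e}(t),\qquad|\mathsf{e}(t)|\le\lambda^{-1/2}\big(s+\xi^*(t)\big),
\end{equation}
where $\beta$ is a vector with
\begin{equation}\label{beta}
|\beta-s\,a\,\ee_1|\le s\,(\theta_{n+1}+Cn^{-2}).
\end{equation}
Subtract~\eqref{Xbar} from~\eqref{BB}, and let $\tau'=(\tau-t_0)/\Delta$. At a crossing with a lens, $X/r$ and $\bar X/r$ lie well inside the same gap, by the choice of $\chi_d$. At earlier crossings they are close to $\ee_1$. So by Lemma~\ref{messenger}, for $\gamma'\notin\mathcal{S}$, both $X$ and $\bar X$ are at distance $\ge dr$ from $Y$ and $\bar Y$. In particular $G_\delta=G$ at the points that occur, and
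\[
\xi(t)=\frac1m\int_{\gamma'\notin\mathcal{S}}(t-\tau')_+\frac{e^\tau P_A}{\pp}\big[G(X-Y)-G(\bar X-\bar Y)\big](\tau)\dd\mu+\Oi .
\]
Recall that $e^\tau P_A/\pp=1+O(1/\lambda)$ and $s\ge\lambda^{-C}$. We split the bracket by adding and subtracting $G(X-\bar Y)$, and use that $|\nabla G|\lessapprox r^{-2}$ in the region concerned.

Consider first $G(X-Y)-G(X-\bar Y)$. By~\eqref{Y2}, the part due to $Y^2$ contributes $\lessapprox s/\lambda$. The part due to $Y^1$ acts for $0\le\tau'\le L/\Delta$. Up to an error $\lessapprox(s+\xi^*)/\lambda$ it equals $t_+\beta$, where
\[
\beta=-\frac1m\int\nabla G(\bar X-\bar Y)\,Y^1\dd\mu_{M_n}.
\]
By Lemma~\ref{reference}, $-\nabla G(\bar X-\bar Y)=(J+O(n^{-2}))/(2\pi r^2)$. We also have $J^2=I$ and $\int\mathrm{d}\mu_{M_n}/\pp'=m\varrho\,\bar\psi\,r/\lambda^2$. By~\eqref{Y1}, $\beta$ is an average of $\alpha+O(n^{-2})$, multiplied by
\[
\frac1{2\pi mr^2}\cdot\frac{e^{t_{n+1}^*}Q_{n+1}d_{n+1}r_{n+1}}{8\pi\lambda\varrho^2}\cdot\frac{m\varrho\,\bar\psi\,r}{\lambda^2}.
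\]
This number equals $s$ by~\eqref{charge}, which proves~\eqref{beta}.

Consider next $G(X-\bar Y)-G(\bar X-\bar Y)$. Here the paths in $\mathcal{S}$ can be restored at a cost $\Oi$. The messenger and the stages $>n$ have total charge $\lessapprox mr/\lambda$, so they contribute $\lessapprox\xi^*/\lambda$. For the $j$-th lens, integration against the profile $\nu$ gives exactly $mH_j\xi(\tau')$, because $\nabla\Phi_j$ is affine in a gap.

The estimates obtained so far show that, up to $\Oi$, $\xi$ is Lipschitz with constant $\lessapprox s+\xi^*$. For the $j$-th lens, $0\le\tau'-j\le L/\Delta\approx\lambda^{-4}$. We may therefore replace $\tau'$ by $j$, and~\eqref{xi} follows.

{\it Step 2: Solution of~\eqref{xi}.} The function $\eta=\xi-\mathsf{e}$ vanishes for $t\le0$, is affine between consecutive integers, and is affine for $t\ge K$. It satisfies $\eta(1)=\beta$ and
\[
\eta(j+1)=(2I+H_j)\eta(j)-\eta(j-1)+H_j\mathsf{e}(j),\qquad1\le j\le K.
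\]
By~\eqref{Hj} the two components decouple. Consider the homogeneous solution with values $0,1$ at $i,i+1$. In the first component its modulus at $j$ is $u_{j-i}$. For $i=0$ its values are $1,-4,-17,72,305,\dots$, and it is positive at $j=K$ and $j=K+1$, since $4$ divides $K$. In the second component it is $O(K)$, because $\eta_2(j+1)=-\eta_2(j-1)$ for even $j$. Duhamel's formula gives, with the signs just described,
\[
|\eta(j)\mp u_j\beta_1\ee_1|\lesssim Ks+K\sum_{i<j}u_{j-i}|\mathsf{e}(i)|.
\]
Since $u_{j-i}u_i\lesssim u_j$, induction on $j\le K+1$ yields
\[
\xi^*(j)\lesssim s(u_j+K),\qquad|\eta(j)\mp u_j\beta_1\ee_1|\lesssim Ks+K^3\lambda^{-1/2}su_j.
\]
Now $s(u_{K+1}+K)\lesssim d/K$. By continuity, the assumption made in Step 1 therefore holds throughout. From $\eta(2K)=\eta(K)+K(\eta(K+1)-\eta(K))$ and $sU=d$ we get
\[
|\xi(2K)-U\beta_1\ee_1|\lesssim K^2s+K^3\lambda^{-1/2}d\lesssim n^{-2}d.
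\]
With~\eqref{beta}, this is~\eqref{output} at $t=t^*$.

{\it Step 3: The final interval.} For $t^*\le t\le t^*+L_{n-1}$, \eqref{BB}, \eqref{Ibound} and~\eqref{kick} give $|X(t)-X(t^*)|\lessapprox Lm/P_A\approx\lambda^{-4}r$. This is less than $n^{-2}dr$.
\end{proof}

\subsection{Existence of a continuum of solutions}

\begin{theorem}\label{main}
Let $V\in C^\infty(\R^3)$. Let $0\le g\in L^\infty(\R^6)$ with $(p^0+|V|)g\in L^1$, and let $W_g=(E_g,B_g)\in L^2(\R^3)$ satisfy $\nabla\cdot E_g=\int g\dd p$ and $\nabla\cdot B_g=0$. For every $\epsilon>0$ there are $T>0$ and a datum $(f^\ini,W^\ini)$ with the following properties.
\begin{itemize}
\item[(i)] $0\le f^\ini\in C^\infty(\R^6)$, the field $W^\ini$ is bounded and continuous, $\|f^\ini\|_\infty\le\|g\|_\infty+\epsilon$, and
\[
\|(p^0+|V|)(f^\ini-g)\|_{L^1}+\|W^\ini-W_g\|_{L^2}\le\epsilon .
\]
\item[(ii)] For each $a\in[0,1]$, the VMFP system has a bounded solution $(f^a,W^a)$ on $[0,T]$ with datum $(f^\ini,W^\ini)$. It conserves mass and satisfies the entropy identity~\eqref{entropy}.
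\item[(iii)] If $a\ne a'$, then $f^a(t)\ne f^{a'}(t)$ for a sequence of times $t\downarrow0$.
\end{itemize}
\end{theorem}

\begin{proof}
We divide the proof in three steps.

{\it Step 1: The datum.} By Lemma~\ref{density}, choose a prepared background within $\epsilon/2$ of $(g,W_g)$, with $f_0^\ini\le\|g\|_\infty$. Let $(f^\ini,W^\ini)$ be the datum of the cascade built on it. By~\eqref{bounds} and~\eqref{H}, stage $n$ contributes $\lesssim n2^{-n}$ to each of $\|f\|_\infty$, $\|(p^0+|V|)f\|_1$, $\|W\|_\infty$ and $\|W\|_2$. The momenta of the stages tend to infinity, so the sum defining $f^\ini$ is locally finite. The field is a uniformly convergent sum of continuous fields. This proves (i) for $n_0$ large.

{\it Step 2: The solutions.} Fix $a$. The truncated data differ from $(f^\ini,W^\ini)$ only in the stages $\ge N$. So they converge to it, in the four norms above, as $N\to\infty$. The solutions $(f^{N,a},W^{N,a})$ exist on a common interval $[0,T]$ and satisfy~\eqref{bounds} and the $L^2$ energy estimate uniformly. As in Step 3 of the proof of Proposition~\ref{exist}, a subsequence converges to a bounded solution $(f^a,W^a)$ with datum $(f^\ini,W^\ini)$. By the equation and~\eqref{bounds}, $f^{N,a}(t)\rightharpoonup f^a(t)$ in $L^1$ for every $t$. Proposition~\ref{identities} completes the proof of (ii).

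{\it Step 3: The solution determines $a$.} Define
\[
\Omega_n=\Big\{p_3<0,\ |x_\perp|\le n^5r,\ \Big|x_3+\frac1{2\lambda}\Big|\le\frac1{4\lambda}\Big\},
\]
\[
\mathcal{O}_n[f]=\frac1{Q_n\,d\,r}\int_{\Omega_n}(x_\perp-c_n)\cdot\ee_1\,f(t_n^*)\dd p\dd x.
\]
This functional depends neither on $a$ nor on $N$. We evaluate it on $f^{N,a}$ for $N>n$.

The background and the stages $<n-4$ do not reach $\Omega_n$ at time $t^*$. For every beam of $\mathfrak{B}$ other than $A_n$ we have $w_b\gtrsim\lambda^4$ on $\Omega_n$. For right-moving beams this is because $\Gamma_b\ge P_b$ there. For the other amplifiers it is because they are at distance $\gtrsim1/\lambda$ in $x_3$. By~\eqref{moments}, the total charge of these beams in $\Omega_n$ is $r\Oi$.

For the same reason, and by~\eqref{output}, the charge of $A_n$ outside $\Omega_n$ is $r\Oi$. Since $Q_n\ge\lambda^{-C}r$, Proposition~\ref{transmission} and~\eqref{center} give $|\mathcal{O}_n[f^{N,a}]-a|\le C/n$. Letting $N\to\infty$, we find
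\[
|\mathcal{O}_n[f^a]-a|\le C/n\qquad\text{for all }n\ge n_0 .
\]
Hence $f^a(t_n^*)\ne f^{a'}(t_n^*)$ as soon as $2C/n<|a-a'|$.
\end{proof}

We close with two remarks. The construction is the same for any positive values of the friction and diffusion coefficients, however large: only $T$, $n_0$ and the exponential factors change. Also, the datum has finite energy but no polynomial decay in $p$, and Proposition~\ref{unique} shows that some failure of decay is necessary. We do not determine the optimal rate of decay for uniqueness.

\appendix
\section{Density of prepared data}\label{app}

\begin{lemma}\label{density}
Let $(g,W_g)$ be as in Theorem~\ref{main}. There are prepared data $(g_k,W_k)$ with $g_k\le\|g\|_\infty$, $(p^0+|V|)(g_k-g)\to0$ in $L^1$ and $W_k\to W_g$ in $L^2$.
\end{lemma}
\begin{proof}
By truncation and mollification, choose $g_k\in C_c^\infty$ with the stated properties, non-negative and vanishing for $x$ near $0$. The charge densities converge in $L^1$. They are bounded in $L^{4/3}$, by the usual interpolation between $\|g_k\|_\infty$ and $\|p^0g_k\|_1$. So they converge in $L^{6/5}$, and their electrostatic fields converge in $L^2$. The remaining part of $W_g$ is divergence free, and we approximate it by divergence free fields in $C_c^\infty$. This gives fields $W_k\to W_g$ that lie in every Sobolev space and satisfy the constraints.

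It remains to arrange~\eqref{prepared}. For $i=1,2$, let $v_i(x_3)$ be the Taylor series of $\partial_iV(0,0,x_3)$ at $0$. The formal power series
\[
\mathcal{H}=\sum_{i=1,2}\sum_{l\ge0}\frac{(-1)^l}{(2l+1)!}\,x_i^{2l+1}\,v_i^{(2l)}(x_3)
\]
is harmonic, and $\partial_i\mathcal{H}=v_i$ on the $x_3$-axis. Each homogeneous part of $\nabla\mathcal{H}$ is the curl of a homogeneous polynomial field. By Borel's lemma, there is a smooth field $\mathcal{A}$ such that $\nabla\times\mathcal{A}$ has Taylor series $\nabla\mathcal{H}$ at $0$. Since $(\nabla\mathcal{H},0)$ is a formal static solution of the vacuum equations, it is the space-time Taylor series of the vacuum solution with datum $(\nabla\times\mathcal{A},0)$. That solution therefore satisfies~\eqref{prepared}.

Near the origin, both components of $(\nabla\times\mathcal{A},0)-W_k$ are curls of smooth potentials vanishing at $0$. Cut off these potentials at radius $\iota$ and add their curls to $W_k$. The constraints are preserved, the new field equals $(\nabla\times\mathcal{A},0)$ near $0$, and the change in $L^2$ is $O(\iota^{3/2})$. We conclude by taking $\iota=\iota_k$ small enough.
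\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} D.~Albritton, E.~Bru\'e and M.~Colombo, {\it Non-uniqueness of Leray solutions of the forced Navier-Stokes equations}, Ann. of Math. {\bf 196} (2022), 415--455.
\bibitem{AC} J.~A.~Alc\'antara F\'elix and S.~Calogero, {\it On a relativistic Fokker-Planck equation in kinetic theory}, Kinet. Relat. Models {\bf 4} (2011), 401--426; arXiv:1011.5429.
\bibitem{Bou} F.~Bouchut, {\it Existence and uniqueness of a global smooth solution for the Vlasov-Poisson-Fokker-Planck system in three dimensions}, J. Funct. Anal. {\bf 111} (1993), 239--258.
\bibitem{CI} C.~Cheverry and S.~Ibrahim, {\it The relativistic Vlasov-Maxwell system: local smooth solvability for weak topologies}, arXiv:2306.11812.
\bibitem{CP} M.~P.~Coiculescu and S.~Palasek, {\it Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data}, preprint (2025).
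\bibitem{CLS} E.~D.~Courant, M.~S.~Livingston and H.~S.~Snyder, {\it The strong-focusing synchrotron: a new high energy accelerator}, Phys. Rev. {\bf 88} (1952), 1190--1196.
\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, {\it Global weak solutions of Vlasov-Maxwell systems}, Comm. Pure Appl. Math. {\bf 42} (1989), 729--757.
\bibitem{DH} J.~Dunkel and P.~H\"anggi, {\it Theory of relativistic Brownian motion: the (1+3)-dimensional case}, Phys. Rev. E {\bf 72} (2005), 036106.
\bibitem{GS} R.~T.~Glassey and W.~A.~Strauss, {\it Singularity formation in a collisionless plasma could occur only at high velocities}, Arch. Rational Mech. Anal. {\bf 92} (1986), 59--90.
\bibitem{Iac} M.~Iacobelli, {\it Non-uniqueness for the forced one-dimensional Vlasov-Poisson equation}, arXiv:2610.31629.
\bibitem{LMR} G.~Laval, S.~Mas-Gallic and P.-A.~Raviart, {\it Paraxial approximation of ultrarelativistic intense beams}, Numer. Math. {\bf 69} (1994), 33--60.
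\bibitem{LBL} C.~Le Bris and P.-L.~Lions, {\it Existence and uniqueness of solutions to Fokker-Planck type equations with irregular coefficients}, Comm. Partial Differential Equations {\bf 33} (2008), 1272--1317.
\bibitem{Li} X.~Li, {\it Sharp nonuniqueness for the Vlasov-Navier-Stokes system}, arXiv:2611.18554.
\bibitem{LD} V.~N.~Litvinenko and Ya.~S.~Derbenev, {\it Coherent electron cooling}, Phys. Rev. Lett. {\bf 102} (2009), 114801.
\bibitem{OA} OpenAI, {\it Global classical solutions of the three-dimensional relativistic Vlasov-Maxwell system}, preprint (September 2026), github.com/openai/math.
\bibitem{PM} S.~Pankavich and N.~Michalowski, {\it Global existence for the ``one and one-half'' dimensional relativistic Vlasov-Maxwell-Fokker-Planck system}, arXiv:1312.3666.
\bibitem{PW} W.~K.~H.~Panofsky and W.~A.~Wenzel, {\it Some considerations concerning the transverse deflection of charged particles in radio-frequency fields}, Rev. Sci. Instrum. {\bf 27} (1956), 967.
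\bibitem{Rein} G.~Rein, {\it Global weak solutions to the relativistic Vlasov-Maxwell system revisited}, Commun. Math. Sci. {\bf 2} (2004), 145--158.
\bibitem{VP3} {\it Sharp nonuniqueness for the three-dimensional Vlasov-Poisson system}, preprint, arXiv:2612.09784.
\bibitem{Tre} D.~Trevisan, {\it Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. {\bf 21} (2016); arXiv:1507.01357.
\bibitem{YY} T.~Yang and H.~Yu, {\it Global classical solutions for the Vlasov-Maxwell-Fokker-Planck system}, SIAM J. Math. Anal. {\bf 42} (2010), 459--488.
\bibitem{YC} K.~Yokoya and P.~Chen, {\it Beam-beam phenomena in linear colliders}, Lecture Notes in Physics {\bf 400}, Springer (1992), 415--445.
\end{thebibliography}

\end{document}
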